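\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Asymptotically harmonic manifolds without rank rigidity]
{Asymptotically harmonic manifolds without focal points: a proof without rank rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer proved that a nonflat compact asymptotically harmonic manifold without focal points is locally symmetric of rank one. His proof depends on the higher rank rigidity theorem. We replace that theorem by a local argument of linear algebra, and obtain an elementary proof that the geodesic flow is Anosov. The Anosov property turns out to need no assumption on the volume.
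\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq 2$ without conjugate points. One says that $M$ is \emph{asymptotically harmonic} when all horospheres in its universal cover have one and the same constant mean curvature. This happens for Euclidean space and for the negatively curved symmetric spaces. In this note we give a simpler proof of the following converse, due to Zimmer~\cite{zimmer11}.

\begin{theorem}
\label{thm:main}
Let $M$ be compact, asymptotically harmonic and without focal points. If $M$ is not flat, then it is a locally symmetric space of rank one.
\end{theorem}

For Anosov geodesic flows this was already known from the work of Foulon and Labourie~\cite{FL92}, Benoist, Foulon and Labourie~\cite{BFL92}, and Besson, Courtois and Gallot~\cite{BCG95}. We quote their result as Theorem~\ref{thm:rigidity} and use it exactly as Zimmer does. What has to be proved is thus the second theorem of~\cite{zimmer11}.

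\begin{theorem}
\label{thm:main2}
Let $M$ be asymptotically harmonic, without focal points and of finite volume. If $M$ is not flat, then its geodesic flow is Anosov for the Sasaki metric.
\end{theorem}

The main difficulty is to find one geodesic of rank one. Both in~\cite{zimmer11} and in the later paper~\cite{zimmer12} this is done with Watkins' rank rigidity theorem~\cite{watkins11}, whose proof requires a study of the boundary at infinity and the Berger--Simons holonomy theorem. Products and symmetric spaces of higher rank are then excluded separately. To pass from rank one to the Anosov property, \cite{zimmer11} uses Hurley's transitivity theorem~\cite{hurley86} and Bolton's criterion~\cite{bolton79}, while \cite{zimmer12} uses hyperbolic sets and Eberlein's criterion~\cite{eberlein73}. Knieper and Peyerimhoff~\cite{KP13} make this passage without a quotient, when the curvature tensor and its covariant derivative are bounded, but they assume rank one; see also~\cite{KPP25}.

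More is known for harmonic manifolds. Knieper~\cite{knieper12} showed that the nonflat ones without focal points have Anosov geodesic flow, and a recent preprint of Wan~\cite{wan26} treats all compact harmonic manifolds. Both arguments use that the volume density is a function of the radius alone, which we cannot assume.

Our argument for rank one is local. If there is no geodesic of rank one, the flat strip theorem provides a small flat disk. To each direction $a$ in an arc of directions we attach a Jacobian determinant $f_a$ on this disk, and asymptotic harmonicity says that $\partial_a f_a=-\alpha f_a$, where $\alpha$ is the mean curvature of the horospheres. Being determinants of Jacobi fields, the $f_a$ span a space of finite dimension. This is impossible for $\alpha\neq0$, in essence because no three tangent lines of a circle pass through one point. The rest of Theorem~\ref{thm:main2} follows from the Riccati equation and Poincar\'e recurrence. In particular we use neither rank rigidity nor the theorems of Hurley, Bolton and Eberlein just mentioned. The only geometric results quoted in the proof of Theorem~\ref{thm:main2} are the classical facts in Sections~\ref{sec:riccati} and~\ref{sec:busemann}.

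Finite volume enters in a single step. In Section~\ref{sec:infinite}, which is not needed for the two theorems above, we remove it. The result extends Knieper's theorem to asymptotically harmonic manifolds, and appears to be new in this generality.

\begin{theorem}
\label{thm:main3}
Theorem~\ref{thm:main2} holds without the assumption of finite volume.
\end{theorem}

\section{Preliminaries}

From now on $M$ is complete, asymptotically harmonic and without focal points, and $X$ is its universal cover. We write $\pi:SX\to X$ for the unit tangent bundle, $\phi_t$ for the geodesic flow, $\gamma_v(t)=\pi(\phi_tv)$, and $\exp:TX\to X$ for the exponential map. The latter is a diffeomorphism on each tangent space.

\subsection{Riccati solutions}
\label{sec:riccati}

For $v\in SX$, $w\perp v$ and $T>0$, let $U^s_T(v)w=J'(0)$, where $J$ is the Jacobi field along $\gamma_v$ with $J(0)=w$ and $J(T)=0$. The endomorphism $U^s_T(v)$ of $v^\perp$ is symmetric and depends continuously on $v$. Since there are no focal points, $\norm{J}$ is nonincreasing on $[0,T]$, so $U^s_T(v)\leq0$. By Green~\cite{green58}, $U^s_T(v)$ increases to a limit $U^s(v)$ as $T\to\infty$, and both $U^s$ and $U^u(v)=-U^s(-v)$ satisfy
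\begin{align}
\label{eq:riccati}
U'+U^2+R=0
\end{align}
along every geodesic $\gamma$, where $R=R(\cdot,\gamma')\gamma'$. Asymptotic harmonicity means that $\tr U^s\equiv-\alpha$ for a constant $\alpha\geq 0$. With $V=U^u-U^s$ we therefore have
\begin{align}
\label{eq:bounds}
-\alpha\leq U^s\leq 0\leq U^u\leq\alpha,\qquad 0\leq V\leq2\alpha,\qquad V(-v)=V(v).
\end{align}

The normal solutions of $J'=U^sJ$ and of $J'=U^uJ$ are the \emph{stable} and \emph{unstable} Jacobi fields. As usual we identify $\xi\in T_vSX$ with the initial data $(J(0),J'(0))$ of a Jacobi field, so that $\norm{d\phi_t\xi}^2=\norm{J(t)}^2+\norm{J'(t)}^2$ in the Sasaki metric. The stable and unstable fields then form flow invariant subspaces $E^s(v)$ and $E^u(v)$, the graphs of $U^s(v)$ and $U^u(v)$. If $E^0$ denotes the direction of the flow, then
\begin{align}
\label{eq:splitting}
T_vSX=E^s(v)\oplus E^0(v)\oplus E^u(v)\quad\text{whenever }\det V(v)>0.
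\end{align}

\subsection{Busemann functions and flat strips}
\label{sec:busemann}

Let $b_v(x)=\lim_{t\to\infty}\big(d(x,\gamma_v(t))-t\big)$. Two unit speed geodesics $\gamma,\sigma$ are \emph{asymptotic} if $d(\gamma(t),\sigma(t))$ is bounded for $t\geq0$. The following facts hold in every complete simply connected manifold without focal points. They are due to Eschenburg~\cite{eschenburg77} and O'Sullivan~\cite{osullivan76}. (The divergence of Jacobi fields assumed in~\cite{osullivan76} is automatic by Goto~\cite{goto78}.)

\begin{itemize}
\item[(A)] The function $b_v$ is $C^2$. The integral curves of $Z_v=-\nabla b_v$ are exactly the unit speed geodesics asymptotic to $\gamma_v$, and $\nabla_wZ_v=U^s(Z_v)w$ for $w\perp Z_v$.
\item[(B)] If $\gamma$ and $\sigma$ are asymptotic, then $d(\gamma(t),\sigma(t))$ is nonincreasing.
\item[(C)] If $d(\gamma(t),\sigma(t))$ is bounded on $\RR$, then $\gamma$ and $\sigma$ have the same image or bound a totally geodesic flat strip.
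\end{itemize}

By (B), a limit of pairs of asymptotic geodesics is again such a pair, so $Z_v(x)$ is continuous in $(v,x)$. By (A), $b_v$ is convex and $\dv Z_v=-\alpha$.

\subsection{Anosov geodesic flows}

The geodesic flow is \emph{Anosov} if $TSM$ is the direct sum of $E^0$ and two continuous invariant subbundles, of which one is contracted by $d\phi_t$ and the other by $d\phi_{-t}$, uniformly and exponentially as $t\to\infty$. The next theorem is stated in this form in~\cite[Theorem 3.6]{knieper12}. It serves only to deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:main2}.

\begin{theorem}[\cite{FL92,BFL92,BCG95}]
\label{thm:rigidity}
A compact asymptotically harmonic manifold with Anosov geodesic flow is a locally symmetric space of negative curvature.
\end{theorem}

\section{Finding a geodesic of rank one}

The goal of this section is the following.

\begin{proposition}
\label{prop:rank_one}
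If $\alpha>0$, then $\det V(v_0)>0$ for some $v_0\in SX$.
\end{proposition}

We begin with the linear algebra. The proof eliminates functions by differentiation, as in Abel's classical method for functional equations.

\begin{lemma}
\label{lem:algebra}
Let $\alpha\neq0$, let $D$ be an open disk about the origin of a Euclidean plane, and let $A$ be an infinite set of unit vectors, no two of them opposite. For each $a\in A$ let $f_a\in C^\infty(D)$ be a nonzero solution of $(\partial_a+\alpha)f_a=0$. Then the $f_a$ span a space of infinite dimension.
\end{lemma}

\begin{proof}
Suppose not. Choose a finite set $I_1\subset A$ such that the span of $\{f_u: u\in I_1\}$ contains every $f_a$. Then choose a finite set $I_2\subset A\setminus I_1$ such that the span of $\{f_u:u\in I_2\}$ contains every $f_a$ with $a\notin I_1$. Fix $a\in A\setminus(I_1\cup I_2)$. Since the operators $\partial_u+\alpha$ commute,
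\begin{align*}
\prod_{u\in I_j}(\partial_u+\alpha)\,f_a=0\qquad(j=1,2).
\end{align*}
Let $a^\perp$ be a unit normal of $a$. The equation for $f_a$ gives $f_a(ta+sa^\perp)=e^{-\alpha t}q(s)$ for a smooth function $q$. If $u=\cos\theta\,a+\sin\theta\,a^\perp$ with $0<\abs{\theta}<\pi$, then for every function of this form
\begin{align*}
(\partial_u+\alpha)\big(e^{-\alpha t}q\big)=e^{-\alpha t}\sin\theta\,\Big(\frac{d}{ds}+\alpha\tan\frac{\theta}{2}\Big)q.
\end{align*}
As $\alpha\neq0$, different $u$ give different numbers $\alpha\tan(\theta/2)$. So $q$ is annihilated by two coprime polynomials in $d/ds$. Hence $q=0$, a contradiction.
\end{proof}

For $v\in SX$ let $F(v)\subset T_{\pi(v)}X$ be the space of vectors whose parallel translate along $\gamma_v$ is a Jacobi field. It contains $v$, and its dimension is the \emph{rank} of $v$. Fix a vector $v_0$ of minimal rank $k$. The next lemma is the first, local, step in the construction of flats by Ballmann, Brin and Eberlein~\cite{BBE85}; compare~\cite[Section 3]{watkins11}.

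\begin{lemma}
\label{lem:strips}
There are a neighborhood $O$ of $v_0$ in $SX$ and an $\epsilon>0$ with the following properties.
\begin{enumerate}
\item The spaces $F(v)$ form a smooth vector bundle over $O$.
\item If $v\in O$, $w\in F(v)$ and $\norm{w}<\epsilon$, then $t\mapsto\exp(w+tv)$ is an integral curve of $Z_v$.
\item If $\Pi\subset F(v_0)$ is a plane containing $v_0$, then $\Pi\subset F(a)$ for all unit vectors $a\in\Pi$ close to $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R_v(t)$ be the operator $R(\cdot,\gamma_v'(t))\gamma_v'(t)$, moved to $T_{\pi(v)}X$ by parallel translation, and put
\begin{align*}
F_T(v)=\bigcap_{\abs{t}\leq T}\ker R_v(t)=\ker\int_{-T}^TR_v(t)^2\,dt.
\end{align*}
These spaces decrease to $F(v)$, so we can fix $T$ with $F_T(v_0)=F(v_0)$. For $v$ near $v_0$ we get $k\leq\dim F(v)\leq\dim F_T(v)\leq k$. Thus near $v_0$, $F=F_T$ is the kernel of a smooth family of endomorphisms of constant rank.

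(2) Let $W_1,\dots,W_k$ be a smooth frame of $F$ near $v_0$. For $v$ near $v_0$ and small $c\in\RR^k$, let $v_c$ be the image of $v$ under the time one map of the vector field $(\sum c_iW_i,0)$ on $SX$. The trajectory from $v$ to $v_c$ defines a variation through geodesics all of whose variation fields are parallel. Hence $d(\gamma_v(t),\gamma_{v_c}(t))$ is bounded on $\RR$. Write $\pi(v_c)=\exp(w)$ with $w=w(v,c)\in T_{\pi(v)}X$. By (C), $\exp$ embeds the (possibly degenerate) strip $\{sw+tv:0\leq s\leq1,\ t\in\RR\}$ isometrically and totally geodesically, and $\gamma_{v_c}(t)=\exp(w+tv)$. In particular $w\in F(v)$, and by (A) assertion (2) holds for this $w$. Now $w(v,c)$ is smooth, vanishes at $c=0$, and has $\partial w/\partial c_i=W_i(v)$ there. By the inverse function theorem, the pairs $(v,w(v,c))$ fill a neighborhood of $(v_0,0)$ in the bundle $F$.

(3) By the last paragraph, $\exp$ embeds the $\epsilon$-neighborhood of $\RR v_0$ in $\Pi$ as a totally geodesic flat surface. If $a\in\Pi$ is close to $v_0$, this surface contains $\gamma_a([-T,T])$. Therefore $\Pi\subset F_T(a)=F(a)$.
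\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank_one}]
It suffices to show that $k=1$. Indeed, a vector $w\in\ker V(v_0)$ is the initial value of a Jacobi field with $J'=U^sJ=U^uJ$. Since $U^s\leq0\leq U^u$, this forces $J'=0$, so $w\in F(v_0)\cap v_0^\perp$.

Suppose that $k\geq2$. Let $p=\pi(v_0)$, let $\Pi\subset F(v_0)$ be a plane containing $v_0$, and let $D\subset\Pi$ be the open disk of radius $\epsilon$ about the origin. By Lemma~\ref{lem:strips}(3) there is a short arc $A\subset O$ of unit vectors of $\Pi$ such that $\Pi\subset F(a)$ for all $a\in A$. We write the elements of $T_pX=\Pi\oplus\Pi^\perp$ as pairs $(x,y)$.

Fix $a\in A$. For small $y\in\Pi^\perp$ put $a(y)=Z_a(\exp y)\in O$. Then $a(0)=a$, and $Z_{a(y)}=Z_a$ by (A). By Lemma~\ref{lem:strips}(1) we can choose linear isometric maps $L_y:\Pi\to F(a(y))$, of class $C^1$ in $y$, such that $L_ya=a(y)$ and $L_0$ is the inclusion. Define
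\begin{align*}
\Psi(x,y)=\exp(L_yx),\qquad f_a(x)=\det d\Psi_{(x,0)}\qquad(x\in D),
\end{align*}
where the determinant is taken in oriented orthonormal bases. Note that $f_a(0)=1$.

Let $\psi_t$ be the flow of $Z_a$. Lemma~\ref{lem:strips}(2) says that
\begin{align*}
\Psi(x+ta,y)=\exp\big(L_yx+t\,a(y)\big)=\psi_t\big(\Psi(x,y)\big).
\end{align*}
Since $\dv Z_a=-\alpha$, the map $\psi_t$ multiplies volume by $e^{-\alpha t}$. Hence $f_a(x+ta)=e^{-\alpha t}f_a(x)$, that is,
\begin{align*}
(\partial_a+\alpha)f_a=0.
\end{align*}

On the other hand $\Psi=\exp\circ\Lambda$, where $\Lambda(x,y)=L_yx\in TX$ and $\Lambda(x,0)=x$. So
\begin{align*}
f_a(x)=\det\big((d\exp)_x\circ d\Lambda_{(x,0)}\big).
\end{align*}
Use on $TX$ the coordinates induced by a fixed chart about $p$, and on $X$ a fixed oriented orthonormal frame. Then $(d\exp)_x$ is an $n\times2n$ matrix which is smooth in $x$ and does not depend on $a$. The entries of the $2n\times n$ matrix $d\Lambda_{(x,0)}$ are affine functions of $x$, because $L_y$ is linear. By the Cauchy--Binet formula, $f_a$ is a linear combination of products of an $n\times n$ minor of $(d\exp)_x$ with a monomial in $x$ of degree at most $n$. These are finitely many smooth functions, independent of $a$. This contradicts Lemma~\ref{lem:algebra}.
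\end{proof}

\section{An invariant function}

In this section $\alpha>0$, and we show that $\det V$ is constant. The invariance of this function under the flow goes back to Heber, Knieper and Shah~\cite{HKS07}. Following it along stable and unstable leaves, as in Hopf's argument for ergodicity, is also the approach of~\cite{zimmer12,KP13}.

\begin{lemma}
\label{lem:invariant}
The maps $U^s$ and $U^u$ are continuous, and $\det V\circ\phi_t=\det V$.
\end{lemma}

\begin{proof}
Let $v_j\to v$ and let $U$ be a limit point of the bounded sequence $U^s(v_j)$. From $U^s(v_j)\geq U^s_T(v_j)$ we get $U\geq U^s_T(v)$ for every $T$, hence $U\geq U^s(v)$. Both sides have trace $-\alpha$, so they are equal. Thus $U^s$, and with it $U^u$, is continuous.

In a parallel orthonormal frame along $\gamma_v$, let $\JJ_s$ and $\JJ_u$ be the matrix solutions of $\JJ_s'=U^s\JJ_s$ and $\JJ_u'=U^u\JJ_u$ which equal the identity at $t=0$. Their determinants are $e^{-\alpha t}$ and $e^{\alpha t}$. They solve the Jacobi equation, so their Wronskian $(\JJ_u')^*\JJ_s-\JJ_u^*\JJ_s'=\JJ_u^*V\JJ_s$ is constant. Its determinant is $\det V(\phi_tv)$.
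\end{proof}

The following computation takes the place of the criteria of Eberlein and Bolton.

\begin{lemma}
\label{lem:contraction}
For every $c>0$ there are $C,\delta>0$ such that, if $\det V(v)\geq c$ and $t\geq0$, then
\begin{align*}
\norm{d\phi_t|_{E^s(v)}}^2\leq Ce^{-\delta t}\quad\text{and}\quad\norm{d\phi_{-t}|_{E^u(v)}}^2\leq Ce^{-\delta t}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariant} and~\eqref{eq:bounds}, we have $\delta\leq V\leq2\alpha$ along $\gamma_v$, where $\delta=c(2\alpha)^{2-n}$. For a stable Jacobi field $J$, equation~\eqref{eq:riccati} gives
\begin{align*}
\ip{VJ,J}'=\norm{U^sJ}^2-\norm{U^uJ}^2+2\ip{VJ,U^sJ}=-\norm{VJ}^2\leq-\delta\ip{VJ,J}.
\end{align*}
Hence $\delta\norm{J(t)}^2\leq2\alpha e^{-\delta t}\norm{J(0)}^2$. As $\norm{J'}\leq\alpha\norm{J}$, the first estimate follows. The second is the first one for $-v$.
\end{proof}

\begin{lemma}
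\label{lem:leaves}
Suppose that $M$ has finite volume and $\det V(v)>0$. Then $\det V(Z_v(x))=\det V(v)$ for all $x$ in some ball $B$ about $\pi(v)$.
\end{lemma}

\begin{proof}
By continuity there are $c>0$ and a ball $B$ about $\pi(v)$ such that $\det V\geq c$ on $Z_u(B)$ for all $u$ near $v$. Fix such a $u$ with $\pi(u)\in B$, a point $x\in B$, and a smooth path $\sigma$ in $B$ from $\pi(u)$ to $x$. The $C^1$ path
\begin{align*}
s\mapsto\phi_{b_u(\sigma(s))}\big(Z_u(\sigma(s))\big)
\end{align*}
joins $u$ to a vector $u'$ on the orbit of $Z_u(x)$. It lies in $Z_u(\{b_u=0\})$, so it is tangent to $E^s$ by (A), and $\det V\geq c$ along it. By Lemma~\ref{lem:contraction},
\begin{align}
\label{eq:converge}
d(\phi_tu,\phi_tu')\to0\quad\text{as }t\to\infty.
\end{align}
Suppose that the image of $u$ in $SM$ is forward recurrent. By~\eqref{eq:converge} the image of the orbit of $u'$ accumulates at it, so Lemma~\ref{lem:invariant} gives $\det V(u)=\det V(u')=\det V(Z_u(x))$. Such $u$ are dense by Poincar\'e recurrence, and we let $u\to v$.
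\end{proof}

\begin{proposition}
\label{prop:constant}
If $M$ has finite volume, then $\det V$ is a positive constant.
\end{proposition}

\begin{proof}
Let $v_0$ be as in Proposition~\ref{prop:rank_one}, and let $Y\subset SX$ be the closed set where $\det V=\det V(v_0)$. Let $v\in Y$. By Lemma~\ref{lem:leaves}, applied to $v$ and $-v$, the set $Y$ contains the $C^1$ submanifolds $Z_v(B)$ and $-Z_{-v}(B)$ for a small ball $B$ about $\pi(v)$. Their tangent spaces at $v$ are $E^s(v)\oplus E^0(v)$ and $E^u(v)\oplus E^0(v)$, which together span $T_vSX$ by~\eqref{eq:splitting}.

If $Y\neq SX$, then $Y$ has a boundary point, since $SX$ is connected. In a chart about that point we find an open Euclidean ball, disjoint from $Y$, whose boundary sphere contains some $v\in Y$. Both submanifolds through $v$ are then tangent to this sphere, which is a contradiction.
\end{proof}

\section{Proof of the main theorems}
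\label{sec:proofs}

If $\alpha=0$, then $U^s=0$ by~\eqref{eq:bounds}, and~\eqref{eq:riccati} shows that $M$ is flat. So let $\alpha>0$, and let $M$ have finite volume. By Proposition~\ref{prop:constant}, $\det V$ is a positive constant. Therefore the invariant splitting~\eqref{eq:splitting} holds everywhere. It is continuous by Lemma~\ref{lem:invariant}, and Lemma~\ref{lem:contraction} applies to all vectors with the same $C$ and $\delta$. All of this descends to $SM$, so the geodesic flow is Anosov. This is Theorem~\ref{thm:main2}.

If moreover $M$ is compact, then by Theorem~\ref{thm:rigidity} it is locally symmetric of negative curvature, and hence of rank one. This is Theorem~\ref{thm:main}. \qed

\section{The infinite volume case}
\label{sec:infinite}

We used finite volume only to deduce $\det V(u)=\det V(u')$ from~\eqref{eq:converge}. Theorem~\ref{thm:main3} therefore follows from the lemma below. The idea is to read off $\det V$ from the areas of the cross sections of a thin tube. That the difference of two Busemann gradients preserves volume has been used before, by Kim and Park~\cite{KimPark22}, to study intersections of horospheres.

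\begin{lemma}
Let $v,w\in SX$ satisfy $\det V(v)>0$, $\det V(w)>0$ and $d(\gamma_v(t),\gamma_w(t))\to0$ as $t\to\infty$. Then $\det V(v)=\det V(w)$.
\end{lemma}

\begin{proof}
\emph{Tubes.} The function $\beta_v=b_v+b_{-v}$ is convex, nonnegative and zero on $\gamma_v$, and its Hessian on $v^\perp$ is $V(v)>0$. So its zeros, which are also its only critical points, are exactly the points of $\gamma_v$. Its Hessian is everywhere at most $2\alpha$, and together with $\beta_v\geq0$ this gives
\begin{align}
\label{eq:gradient}
1+\ip{Z_v,Z_{-v}}=\tfrac12\norm{\nabla\beta_v}^2\leq2\alpha\beta_v.
\end{align}
For $r\geq0$ the closed convex set $\{b_v\leq r,\ b_{-v}\leq r\}$ is compact. Otherwise it would contain a ray from $\pi(v)$. On this ray both convex functions would be nonincreasing, so $\beta_v$ would vanish. But the set contains neither half of $\gamma_v$.

It follows that the cross sections $\Sigma_v(s,t)=\{\beta_v\leq s,\ b_v=-t\}$ are compact, and that $\Sigma_v(s,0)$ shrinks to $\pi(v)$ as $s\to0$. By Taylor's formula its area satisfies
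\begin{align}
\label{eq:area}
\lim_{s\to0}s^{-(n-1)/2}\abs{\Sigma_v(s,0)}=c_n\big(\det V(v)\big)^{-1/2},
\end{align}
where $c_n>0$ depends only on $n$.

\emph{Flux.} Let $0<s<1/\alpha$. The field $Z_v-Z_{-v}$ has divergence zero. It is orthogonal to $\nabla\beta_v=-Z_v-Z_{-v}$, hence tangent to $\{\beta_v=s\}$. On $\Sigma_v(s,t)$ its normal component $1-\ip{Z_v,Z_{-v}}$ lies between $2-2\alpha s$ and $2$, by~\eqref{eq:gradient}. By the divergence theorem its flux through $\Sigma_v(s,t)$ does not depend on $t$, and so
\begin{align}
\label{eq:flux}
(1-\alpha s)\abs{\Sigma_v(s,t)}\leq\abs{\Sigma_v(s,t')}\quad\text{for all }t,t'\in\RR.
\end{align}
Everything so far also holds for $w$.

\emph{Comparison.} We claim that, for fixed $s$, we have $\Sigma_v(s,t)\subset\Sigma_w(s+s^2,t)$ when $t$ is large. The hypothesis gives $b_v=b_w$. So it is enough to show that $f=\beta_w-\beta_v=b_{-w}-b_{-v}$ is less than $s^2$ on $\Sigma_v(s,t)$. Since $f(\gamma_v(t))\leq2d(\gamma_v(t),\gamma_w(t))$, we can fix $t_0$ with $f(\gamma_v(t_0))<s^2$.

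Let $t>t_0$ and $x\in\Sigma_v(s,t)$, so that $b_{-v}(x)\geq t$. Follow $Z_{-v}$ from $x$ to the point $y$ where $b_{-v}=t_0$. This geodesic segment has length at least $t-t_0$. Along it $b_{-v}$ decreases at unit speed, while $b_{-w}$ is $1$-Lipschitz, so $f(x)\leq f(y)$. The derivative of $\beta_v$ along the segment is $-\frac12\norm{\nabla\beta_v}^2$, and it is nondecreasing by convexity. Therefore
\begin{align*}
\beta_v(y)\leq s\quad\text{and}\quad\norm{\nabla\beta_v(y)}^2\leq\frac{2s}{t-t_0}.
\end{align*}
The only critical point of $\beta_v$ in the compact set $\{\beta_v\leq s,\ b_{-v}=t_0\}$ is $\gamma_v(t_0)$. Hence $y\to\gamma_v(t_0)$ as $t\to\infty$, uniformly in $x$. So $f(x)\leq f(y)<s^2$ for large $t$, as claimed.

The claim, with~\eqref{eq:flux} for $v$ and for $w$, gives
\begin{align*}
(1-\alpha s)(1-\alpha s-\alpha s^2)\abs{\Sigma_v(s,0)}\leq\abs{\Sigma_w(s+s^2,0)}
\end{align*}
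for small $s$. Letting $s\to0$ and using~\eqref{eq:area}, we obtain $\det V(v)\geq\det V(w)$. The reverse inequality follows by exchanging $v$ and $w$.
\end{proof}

\end{document}
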